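# The cross number: a bound linear in the rank, and a bounded error term for cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girard proved that a finite abelian group $G$ of rank $r$ and exponent $n$ has little cross number $\mathsf k(G)\le d_r\,\omega(n)$, with a constant $d_r$ that is at least exponential in $r$. We prove $\mathsf k(G)<5r\,\omega(n)$, which is optimal up to the factor $5$. For cyclic groups we show that the Krause–Zahlten conjecture holds up to an absolute additive constant. It holds exactly whenever the least prime factor of $n$ exceeds an absolute constant, regardless of the number and spacing of the prime factors.

## 1. Introduction

Let $G$ be a nontrivial finite abelian group of rank $r$ and exponent $n$. The *cross number* of a sequence $S=(g_1,\dots,g_\ell)$ over $G$ is $\mathsf k(S)=\sum_i1/\operatorname{ord}(g_i)$. Let $\mathsf k(G)$ be its maximum over zero-sum free sequences, and $\mathsf K(G)$ its maximum over minimal zero-sum sequences. Clearly $\mathsf k(G)<\mathsf K(G)\le \mathsf k(G)+1$.

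Write $G=C_{q_1}\oplus\dots\oplus C_{q_s}$ with prime powers $q_i>1$, and put
$$\mathsf k^*(G)=\sum_{i=1}^s\Big(1-\frac1{q_i}\Big),\qquad \mathsf K^*(G)=\mathsf k^*(G)+\frac1n .$$
Standard constructions give $\mathsf k(G)\ge\mathsf k^*(G)$ and $\mathsf K(G)\ge \mathsf K^*(G)$. The Krause–Zahlten conjecture [KZ] asserts equality. It is open even for cyclic groups.

We write $\omega(n)$ for the number of distinct prime factors of $n$ and $P^-(n)$ for the least one. Logarithms are natural, and all implied constants are absolute and effective.

### Previous results

**Upper bounds.** Geroldinger and Schneider [GS3] proved $\mathsf k(G)\le\log|G|$. The main theorem of Girard [Gi] bounds $\mathsf k(G)$ by an integer linear program, from which he deduces
$$\mathsf k(G)\le d_r\,\omega(n),\qquad d_r=(3c_r+r)/2 .$$
Here $c_r$ is the Alon–Dubiner constant, which satisfies $c_r\ge 2^r-1$. He also proves that the conjecture holds asymptotically for certain families of fixed rank.

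For cyclic groups, improving on [KZ], Girard's theorem gives
$$\mathsf k(C_n)\le\alpha(n):=\sum_{d\mid n,\ d>1}\frac{P^-(d)-1}{d}.$$
The error $\alpha(n)-\mathsf k^*(C_n)$ is unbounded. For primorials it has order $\omega(n)/\log\omega(n)$.

**Exact results.** The conjecture is known in the following cases.

- $G$ is a $p$-group (Geroldinger [Ge]).
- $G=\bigoplus_{i\le t}C_{p_i^{a_i}}\oplus C_q^s$ with distinct primes, where either $t\le3$ and $p_1\cdots p_t\neq30$, or $p_i\ge i^3$ for all $i$ (Geroldinger and Schneider [GS2]).
- $G$ is the sum of a $p$-group and a cyclic $q$-group (Kim [Ki]).

He [He] proved $\mathsf k(C_{p^a}\oplus G)=\mathsf k(C_{p^a})+\mathsf k(G)$ when $p\nmid n$ and $\sum_{d\mid n}1/d\le p/(p-1)$. Kim [Ki] proved a rank-two analogue. In all these results, the sum of the reciprocals of the primes involved is bounded by an absolute constant.

The recent counterexamples in [Wa] and [GGWZ] concern different conjectures, on the Davenport constant and on the cross numbers of long sequences.

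### New results

**Theorem A.** *Let $G$ be a nontrivial finite abelian group of rank $r$ and exponent $n$.*

1. $\mathsf k(G)<\mathsf K(G)<5r\,\omega(n)$.
2. *With $\lambda(n)=\sum_{p\mid n}(\log p)/p$, we have $\mathsf k(G)\le\big(1+\sqrt{8\lambda(n)}\big)^2\,\mathsf k^*(G)$.*

Part 1 improves Girard's constant for every $r\ge4$. The groups $C_p^r$ show that $5$ cannot be replaced by a number below $1$.

Part 2 gives $\mathsf k(G)/\mathsf k^*(G)\to1$ as $\lambda(n)\to0$, uniformly in the rank and structure of $G$. It also gives $\mathsf k(G)\ll \mathsf k^*(G)\log(2\omega(n))$ for every $G$.

**Theorem B.** *There are effectively computable absolute constants $C$ and $P_0$ such that the following hold for all $n>1$.*

1. $\mathsf k(C_n)\le \mathsf k^*(C_n)+C$ *and* $\mathsf K(C_n)\le \mathsf K^*(C_n)+C$.
2. *If $P^-(n)\ge P_0$, then $\mathsf k(C_n)=\mathsf k^*(C_n)$ and $\mathsf K(C_n)=\mathsf K^*(C_n)$. Moreover, every term of a zero-sum free sequence of maximal cross number has prime-power order.*
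3. *The equality $\mathsf k(C_n)=\mathsf k^*(C_n)$ also holds if $n$ is squarefree with $\omega(n)\le13$, or if $\sum_{p\mid n}1/(p-1)\le3/4$.*

The constants $C$ and $P_0$ given by the proof are very large, and we do not compute them. We do not settle the conjecture for all cyclic groups.

**Methods and credit.** Both proofs use products $\prod(1-c_gX^g)$ in a group algebra, a method that goes back to Olson [Ol] and to van Emde Boas and Kruyswijk [EK].

For Theorem A we sort the terms by the largest prime power dividing their order, and treat each class in its own characteristic. Nilpotence in characteristic $p$ is combined with characters of a complement, for Davenport constants, by Liu [Li], who also refers to work of Han and Zhang.

For Theorem B we prove a statement about the moduli of covering systems of congruences. Move (b) in Section 3 is the analogue of the merging step in [KZ] and [Gi].

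## 2. Proof of Theorem A

The first lemma is the weighted form of Olson's argument that underlies [Ge]. We include the proof.

**Lemma 2.1.** *Let $P$ be a finite abelian $p$-group and $\mathbb F$ a field of characteristic $p$. If $\prod_i(1-X^{u_i})\ne0$ in $\mathbb F[P]$, then $\sum_i1/\operatorname{ord}(u_i)\le\mathsf k^*(P)$.*

*Proof.* Let $e_1,\dots,e_s$ be a basis of $P$, with orders $q_1,\dots,q_s$, and put $T_j=X^{e_j}-1$. Then
$$\mathbb F[P]=\mathbb F[T_1,\dots,T_s]/(T_1^{q_1},\dots,T_s^{q_s}).$$
Give $T_j$ weight $1/q_j$. Every nonzero monomial has weight at most $\mathsf k^*(P)$.

Let $u=\sum c_je_j$ have order $Q$. If $q_j\le Q$, then $T_j$ has weight at least $1/Q$. If $q_j>Q$, then $q_j/Q$ divides $c_j$, so $(1+T_j)^{c_j}$ is a polynomial in $T_j^{q_j/Q}$, which has weight $1/Q$. Hence every monomial of $1-X^u$ has weight at least $1/Q$. The lemma follows by multiplying. ∎

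**Lemma 2.2.** *Let $H$ be a finite abelian group and $\mathbb F$ an algebraically closed field whose characteristic does not divide $|H|$. Let $h_1,\dots,h_\ell\in H$ and $\theta>0$. There are $\zeta_1,\dots,\zeta_\ell\in\mathbb F^\times$ such that every character $\chi:H\to\mathbb F^\times$ satisfies*
$$(1-e^{-\theta})\sum_i\frac1{\operatorname{ord}(h_i)}\le\theta\,\#\{i:\chi(h_i)=\zeta_i\}+\log|H| .$$

*Proof.* Choose the $\zeta_i$ independently, with $\zeta_i$ uniform among the $\operatorname{ord}(h_i)$-th roots of unity. Put $N_\chi=\#\{i:\chi(h_i)=\zeta_i\}$. Then
$$\mathbb E\sum_\chi e^{-\theta N_\chi}=|H|\prod_i\Big(1-\frac{1-e^{-\theta}}{\operatorname{ord}(h_i)}\Big)\le|H|\exp\Big(-(1-e^{-\theta})\sum_i\frac1{\operatorname{ord}(h_i)}\Big).$$
For some choice of the $\zeta_i$, the sum over $\chi$, and hence each of its terms, is at most the right side. ∎

For a prime power $Q=p^a>1$ dividing $n$, put
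$$N_Q=\prod_{q\mid n,\ q\ne p}q^{\lfloor\log Q/\log q\rfloor},\qquad H_Q=\{h\in G:N_Qh=0\},$$
where $q$ runs over primes. Summing over all such $Q$, define
$$\Lambda(G)=\sum_Q\frac{\log|H_Q|}{Q}.$$

**Proposition 2.3.** *For every $\theta>0$, we have $(1-e^{-\theta})\,\mathsf k(G)\le\theta\,\mathsf k^*(G)+\Lambda(G)$.*

*Proof.* Let $S$ be zero-sum free. Let $S_Q$ consist of the terms $g$ for which $Q$ is the largest prime power dividing $\operatorname{ord}(g)$. These subsequences partition $S$.

Fix $p\mid n$. Write $G=G_p\oplus H$, where $G_p$ is the Sylow $p$-subgroup, and let $\mathbb F=\overline{\mathbb F}_p$. If $Q$ is a power of $p$, each term of $S_Q$ has the form $g=u_g+h_g$, with $u_g\in G_p$ of order $Q$ and $h_g\in H_Q\le H$.

For each such $Q$, apply Lemma 2.2 in $H_Q$ to obtain a scalar $\zeta_g$ for each term of $S_Q$. Divide the resulting inequality by $Q$ and sum over $Q$. For every character $\chi$ of $H$ we obtain
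$$(1-e^{-\theta})\sum_{Q=p^a}\mathsf k(S_Q)\le\theta\sum_{g:\ \chi(h_g)=\zeta_g}\frac1{\operatorname{ord}(u_g)}+\sum_{Q=p^a}\frac{\log|H_Q|}Q. \tag{1}$$

Let $f=\prod_g(1-\zeta_g^{-1}X^g)\in\mathbb F[G]$, the product being over all terms of these $S_Q$. Its coefficient at $X^0$ is $1$, because $S$ is zero-sum free.

Since $p\nmid|H|$, the homomorphisms $\mathbb F[G]\to\mathbb F[G_p]$ given by $X^{u+h}\mapsto\chi(h)X^u$ are jointly injective. So the image of $f$ is nonzero for some $\chi$. This image is a multiple of $\prod_{g:\chi(h_g)=\zeta_g}(1-X^{u_g})$. By Lemma 2.1, the first sum on the right of (1) is at most $\mathsf k^*(G_p)$ for this $\chi$. Summing over $p$ proves the proposition. ∎

*Proof of Theorem A(1).* Write $\omega=\omega(n)$, and let $\psi$ be Chebyshev's function. We have $\psi(x)<1.04x$ for $x>0$ [RS, Theorem 12]. Also
$$\log|H_Q|\le r\log N_Q,\qquad \log N_Q\le\min\{\psi(Q),\,(\omega-1)\log Q\}.$$
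We bound $\sum_Q(\log N_Q)/Q$ in three parts.

- The primes $Q$ contribute at most $1.04(\omega-1)$, since $N_Q=1$ for the least prime factor of $n$.
- The values $Q=4,8,9$ contribute at most $\frac{\log3}4+\frac{\log105}8+\frac{\log280}9<1.49$.
- The other prime powers contribute at most $1.28(\omega-1)$.

To check the last bound, note that
$$\sum_p\sum_{a\ge2}\frac{\log p^a}{p^a}=\sum_p\frac{(2p-1)\log p}{p(p-1)^2}<1.86+\int_{15}^\infty\frac{\log x}{(x-1)^2}\,dx<2.13 .$$
Here $1.86$ bounds the terms with $p\le13$, and the integral bounds the sum over all odd integers $\ge17$. The terms $Q=4,8,9$ account for more than $0.85$ of this series.

Thus $\Lambda(G)\le r(2.32\,\omega-0.83)$. Take $\theta=\log5<1.61$ in Proposition 2.3, and use $\mathsf k^*(G)\le r\omega$. This gives
$$\mathsf k(G)\le\tfrac54\,r\,(3.93\,\omega-0.83)<5r\omega-1.$$
Hence $\mathsf K(G)<5r\omega$. ∎

*Proof of Theorem A(2).* Since $1/(1-e^{-\theta})\le1+1/\theta$, Proposition 2.3 gives
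$$\mathsf k(G)\le(1+\theta)\mathsf k^*(G)+(1+1/\theta)\Lambda(G).$$
Taking the infimum over $\theta$ yields
$$\sqrt{\mathsf k(G)}\le\sqrt{\mathsf k^*(G)}+\sqrt{\Lambda(G)} .$$
The group $H_Q$ is a direct sum of at most $s\le2\mathsf k^*(G)$ cyclic groups of order less than $Q$. Therefore
$$\Lambda(G)\le2\mathsf k^*(G)\sum_{p\mid n}\frac{p\log p}{(p-1)^2}\le8\lambda(n)\,\mathsf k^*(G).\qquad∎$$

## 3. Cyclic groups and covering systems

From now on, $n=\prod p^{a_p}>1$ and $M$ is a finite multiset of divisors of $n$, called *moduli*. Sums over $M$ count multiplicities. We put $\mathsf k(M)=\sum_{d\in M}1/d$. A modulus is *mixed* if it has at least two distinct prime factors.

We say that $M$ *covers* a set $B\subseteq\mathbb Z$ if one can choose a residue class modulo $d$ for each member $d$ of $M$ so that the union of these classes contains $B$.

**Lemma 3.1.** *The multiset of orders of the terms of a zero-sum free sequence over $C_n$ does not cover $\mathbb Z$.*

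*Proof.* Identify $C_n$ with $\mathbb Z/n\mathbb Z$ and put $\chi_t(g)=e^{2\pi itg/n}$. This value depends only on $t$ modulo $\operatorname{ord}(g)$. Suppose the classes $t_j \bmod \operatorname{ord}(g_j)$ cover $\mathbb Z$. Then
$$\prod_j\big(1-\chi_{t_j}(g_j)^{-1}X^{g_j}\big)\in\mathbb C[C_n]$$
vanishes at every character, so it is zero. But its coefficient at $X^0$ is $1$. ∎

We shall prove the following.

**Theorem C.** *There are absolute constants $C_0$ and $P_0$ with the following properties. Suppose $M$ does not cover $\mathbb Z$.*

1. $\mathsf k(M)\le\mathsf k^*(C_n)+C_0$.
2. *If $P^-(n)\ge P_0$, then $\mathsf k(M)\le\mathsf k^*(C_n)$. If in addition $M$ has a mixed modulus, and $d_0$ is the largest one, then $\mathsf k(M)\le\mathsf k^*(C_n)-1/d_0$.*
3. *For $n$ as in Theorem B(3), $\mathsf k(M)\le\mathsf k^*(C_n)$.*

### Boxes and configurations

A *box* is a set $B=\bigcap_{p\mid n}B_p$, where $B_p$ is a union of $b_p$ classes modulo $p^{j_p}$, all lying in one class modulo $p^{j_p-1}$. Here $1\le j_p\le a_p$ and $1\le b_p\le p$.

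If $b_p=1$ and $j_p<a_p$, we always describe the same set by the pair $(j_p+1,p)$ instead. So either $b_p\ge2$, in which case we call $p$ *active*, or $(j_p,b_p)=(a_p,1)$.

Let $\rho_p=b_pp^{-j_p}$ be the density of $B_p$. The number of classes modulo $p^v$ that meet $B_p$ is
$$h_p(v)=\begin{cases}1,&v<j_p,\\ \rho_pp^v=b_pp^{v-j_p},&v\ge j_p.\end{cases}$$

A *configuration* is a pair $(B,M)$ in which $M$ does not cover the box $B$. Its *excess* is
$$\varepsilon(B,M)=\mathsf k(M)-\sum_{p\mid n}(\rho_p-p^{-a_p}).$$
The set $\mathbb Z$ is a box, and $\varepsilon(\mathbb Z,M)=\mathsf k(M)-\mathsf k^*(C_n)$.

We use three moves.

- **(a)** If $p$ is active and $p^{j_p}\in M$, delete one copy of $p^{j_p}$ from $M$, and delete one of the $b_p$ classes from $B_p$.
- **(b)** If $p\mid d$ and $M$ has at least $p$ copies of $d$, replace $p$ of them by one copy of $d/p$.
- **(c)** If $p^v\,\|\,d$ with $v\ge1$, and $M$ has at least $h_p(v)$ copies of $d$, replace $h_p(v)$ of them by one copy of $d/p^v$.

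Each move produces a configuration, because a covering after the move would give a covering before it. For (a), add the deleted class. For (b), split a class modulo $d/p$ into $p$ classes modulo $d$. For (c), the part of $B$ in a class modulo $d/p^v$ is covered by $h_p(v)$ classes modulo $d$.

Moves (a) and (b) preserve the excess. Move (c) increases it by $(p^v-h_p(v))/d\ge0$. Every move decreases $\sum_{d\in M}d$. Hence any configuration leads, with no decrease in excess, to a *reduced* configuration, meaning one to which no move applies.

### Reduced configurations

Let $(B,M)$ be reduced, and let $x(d)$ be the multiplicity of $d$ in $M$. Clearly $1\notin M$. If $d\in M$ and $p^v\|d$ with $v\ge1$, then
$$1\le x(d)\le\min\{h_p(v),p\}-1. \tag{2}$$
In particular, $p$ is active and $v\ge j_p$. For every active $p$ and every $m$ coprime to $p$, (2) gives
$$\sum_{v\ge1}\frac{x(p^vm)}{p^vm}\le\frac1m\Big(\frac{b_p-1}{p^{j_p}}+\sum_{v>j_p}\frac{p-1}{p^v}\Big)=\frac{\rho_p}m. \tag{3}$$

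Put
$$W=\sum_{d\in M\text{ mixed}}\frac1d,\qquad R=\sum_{p\text{ active}}\rho_p,\qquad \Delta=\sum_{p\text{ active}}\frac{b_p-1}{p^{j_p}}\ \ge\ \frac R2 .$$
For active $p$ we have $p^{j_p}\notin M$. So by (2), the powers of $p$ contribute at most $p^{-j_p}-p^{-a_p}$ to $\mathsf k(M)$. Consequently
$$\varepsilon(B,M)\le W-\Delta. \tag{4}$$

For active $q$ we have $\sum_{v\ge j_q}q^{-v}\le2q^{-j_q}\le\rho_q$. Summing (3) over $p$ and over the possible cofactors $m$ therefore gives
$$W\le R\prod_{q\text{ active}}(1+\rho_q)\le Re^R. \tag{5}$$

## 4. The main estimate

Throughout this section, $(B,M)$ is reduced.

**Proposition 4.1.** *There is an absolute constant $P_0\ge10$ such that $W\le\frac9{10}\Delta$ whenever $\max\{R,P^-(n)\}\ge P_0$.*

We first prove a weighted random covering inequality. For $d\mid n$, let $h(d)=\prod_{p^v\|d}h_p(v)$ be the number of classes modulo $d$ that meet $B$, and let $\rho(d)=\prod_{p\mid d}\rho_p$. For $d\in M$ we have $h(d)=d\rho(d)$.

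For active $p$ and $j_p\le v\le a_p$, and for $d\in M$, define
$$w_p(v)=\frac{\rho_p}{(\log h_p(v))^2},\qquad w(d)=\min_{p^v\|d,\ v\ge1}w_p(v).$$

**Lemma 4.2.** $\displaystyle\sum_{d\in M}\frac{w(d)}{h(d)}\le3R$.

*Proof.* Let $N\mid n$. For each member $d$ of $M$ that divides $N$, choose independently and uniformly one of the $h(d)$ classes modulo $d$ that meet $B$. A given class modulo $N$ that meets $B$ lies in the chosen class with probability $1/h(d)$. Since $M$ does not cover $B$, at least one such class modulo $N$ always remains uncovered. Thus $1\le h(N)\prod(1-1/h(d))$, and so
$$\sum_{d\in M,\ d\mid N}\frac1{h(d)}\le\log h(N). \tag{6}$$

For $t>0$, define $N_t$ as follows. The exponent of an active prime $p$ in $N_t$ is the largest $v\in[j_p,a_p]$ with $w_p(v)\ge t$, or $0$ if there is none. Other primes have exponent $0$.

Since $w_p$ is decreasing, a modulus $d\in M$ divides $N_t$ exactly when $w(d)\ge t$. Integrating (6) with $N=N_t$ over $t>0$ gives
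$$\sum_{d\in M}\frac{w(d)}{h(d)}\le\sum_{p\text{ active}}\Big(w_p(j_p)\log b_p+\sum_{v=j_p+1}^{a_p}w_p(v)\log p\Big).$$
The summand for $p$ is at most
$$\rho_p\Big(\frac1{\log b_p}+\int_{\log b_p}^\infty\frac{du}{u^2}\Big)\le\frac{2\rho_p}{\log2}<3\rho_p.\qquad∎$$

For a finite set $A$ of primes, let $Z(A)=\prod_{q\in A}(1-1/q)^{-1}$. This is the sum of $1/m$ over all $m$ whose prime factors lie in $A$. Comparison with the first $|A|$ primes and Mertens' theorem give
$$Z(A)\ll\log(|A|+2),\qquad \sum_{q\in A}\frac1{q-1}\le2\log Z(A). \tag{7}$$

*Proof of Proposition 4.1.* Put $Y=\max\{R,P^-(n)\}$ and $L=\log Y$, and assume that $Y$ is large.

For each mixed $d\in M$, fix a prime $p$ attaining the minimum in the definition of $w(d)$, and call it the *head* of $d$. Write
$$d=p^vm,\qquad p\nmid m,\qquad m>1,\qquad h=h_p(v).$$
Then $p^{-v}=\rho_p/h$, and
$$\frac1d=\rho(m)(\log h)^2\,\frac{w(d)}{h(d)}. \tag{8}$$
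We divide the mixed moduli into six classes and bound the contribution of each to $W$. Each modulus belongs to the first class whose condition it satisfies.

**Class 1: $\rho(m)(\log h)^2\le1/L$.** By (8) and Lemma 4.2, the contribution is at most $3R/L$.

For all remaining moduli, every prime $q\mid m$ satisfies
$$\rho_q\ge\rho(m)>\frac1{L(\log h)^2}. \tag{9}$$

**Class 2: $h>Y^2$.** Fix $p$ and $v$. Let $A$ be the set of active primes $q$ with $\rho_q>1/(L(\log h)^2)$. Then $|A|\le YL(\log h)^2$, so $Z(A)\ll\log h$.

Each $m$ that occurs has a prime factor $q\in A$. Apply (3) at $q$, and sum over $q$ and over the part of $m$ coprime to $q$. The contribution for this pair $(p,v)$ is at most
$$p^{-v}\,Z(A)\sum_{q\in A}\rho_q\ll\rho_p\,\frac{Y\log h}h .$$
As $v$ varies, $h$ runs through part of a geometric progression with ratio at least $2$, and $h>Y^2$. Summing over $v$ and then over $p$ gives $O(RL/Y)$.

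For all remaining moduli, (9) shows that the prime factors of $m$ lie in
$$F=\{q\text{ active}:\rho_q>1/(4L^3)\}.$$
We have $|F|\le4YL^3$, and hence $Z(F)\ll L$. Put $N=\operatorname{lcm}(1,\dots,\lfloor Y^2\rfloor)$, so that $\log N\ll Y^2$.

**Class 3: $m\nmid N$.** For some $q\in F$, the number $m$ is divisible by the least power of $q$ exceeding $Y^2$. The sum of $1/m$ over all such $m$ is at most $|F|\,Y^{-2}Z(F)$. By (3), applied at the head, the contribution is $O(RL^4/Y)$.

Let $M_p$ be the multiset of mixed moduli with head $p$ that are not in Classes 1–3. Call $p$ *heavy* if
$$\sum_{d=p^vm\in M_p}\frac1{h_p(v)}\ge1 .$$

*Claim. There are fewer than $N$ heavy primes.*

Let $p$ be heavy. We first cover $B_p$ using one class modulo $p^v$ for each member $p^vm$ of $M_p$. Process the members in increasing order of $v$, recalling that $v\ge j_p$. At each step, the uncovered part of $B_p$ is a union of classes modulo the current $p^v$. If it is nonempty, choose one of them. Since $\sum p^{-v}\ge\rho_p$, this exhausts $B_p$.

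Now let $c$ be any integer. For each member $p^vm$, combine the chosen class modulo $p^v$ with the class $c \bmod m$. Since $m\mid N$, this shows that $M_p$ covers $B\cap(c+N\mathbb Z)$.

The multisets $M_p$ are disjoint. If there were $N$ heavy primes, we could assign one to each class modulo $N$ and so cover $B$. This proves the claim.

Let $E$ consist of the heavy primes and the primes up to $Y^2$. Then $|E|\le N+Y^2$, so (7) gives
$$\sum_{p\in E}\frac1{p-1}\ll L. \tag{10}$$

**Class 4: $p\notin E$.** Fix $p$. As $p$ is not heavy, $\sum_{M_p}1/h<1$.

By (2) at the prime $2$, each modulus $2p^v$ occurs at most once. Since $p>Y^2\ge7$, the members with $m=2$ contribute at most $p/(2(p-1))\le3/5$ to $\sum_{M_p}1/h$. All other members have $m\ge3$. Hence
$$\sum_{d\in M_p}\frac1d=\rho_p\sum_{M_p}\frac1{hm}\le\rho_p\Big(\frac13+\frac16\cdot\frac35\Big)=\frac{13}{30}\rho_p .$$
The class contributes at most $\frac{13}{30}R$.

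For the last two classes, put $y=Y/L^3$.

**Class 5: all prime factors of $m$ exceed $y$.** Let $F'=\{q\in F:q>y\}$. By Mertens' theorem,
$$\sum_{q\in F'}\frac1q\le\sum_{y<q\le YL^4}\frac1q+\frac{|F|}{YL^4}\ll\frac{\log L}L .$$
By (3), applied at the head, the contribution is at most $R(Z(F')-1)\ll R(\log L)/L$.

**Class 6: $p\in E$ and $m$ has a prime factor $q\le y$.** If this class is nonempty, then $P^-(n)\le y<Y$, so $Y=R$. Apply (3) at $q$, and sum over $q$, $p$, $v$ and the part of $m$ coprime to $q$. By (10), the contribution is at most
$$\Big(\sum_{q\le y,\ q\text{ active}}\rho_q\Big)\Big(\sum_{p\in E}\frac1{p-1}\Big)Z(F)\ll yL^2=\frac RL .$$

Adding the six contributions gives
$$W\le\Big(\frac{13}{30}+O\Big(\frac{\log L}L\Big)\Big)R.$$
Since $R\le2\Delta$ and $13/15<9/10$, the proposition follows. ∎

## 5. Proof of Theorem C

**Part 1.** Reduce the configuration $(\mathbb Z,M)$. If the reduced configuration has $R\ge P_0$, its excess is at most $0$, by (4) and Proposition 4.1. Otherwise its excess is at most $C_0:=P_0e^{P_0}$, by (4) and (5). Reduction does not decrease the excess, so Part 1 follows.

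**Part 2.** Suppose $P^-(n)\ge P_0$. By (4) and Proposition 4.1, every reduced configuration satisfies
$$\varepsilon\le-\Delta/10. \tag{11}$$
Hence every configuration has excess at most $0$. This proves the first assertion.

Now suppose $M$ has a mixed modulus. Reduce $(\mathbb Z,M)$, always making a move on a prime-power modulus when one is available. Every mixed modulus that appears divides an original mixed modulus, so it is at most $d_0$.

Consider the last configuration in this process that contains a mixed modulus. No move on a prime power applies to it. If it is reduced, choose any mixed modulus $d$ in it and any prime $p\mid d$. Otherwise let $d$ and $p$ be the modulus and the prime used in the next move. Let $p^v\|d$. There are two cases.

*Case $h_p(v)=1$.* Move (c) is available and would increase the excess by $(p^v-1)/d\ge1/d$. The resulting excess would be at most $0$. So the present excess is at most $-1/d$.

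*Case $h_p(v)>1$.* Then $p$ is active and $p^{j_p}\mid d$. The next move, if there is one, replaces copies of $d$ by a power of a prime $q\ne p$. All later moves concern only powers of $q$. So $B_p$ never changes again. Since $d$ has a second prime factor, which is at least $10$, the final configuration has $\Delta\ge p^{-j_p}\ge10/d$. By (11), its excess is at most $-1/d$.

In both cases the original excess is at most $-1/d\le-1/d_0$.

**Part 3.** By (4), it suffices to show $W\le\Delta$ for reduced configurations. For a nonnegative vector $\mathbf z=(z_p)$ with sum $\sigma>0$, put
$$\Theta(\mathbf z)=\frac{\prod_p(1+z_p)-1-\sigma}{\sigma},$$
and put $\Theta(\mathbf 0)=0$.

The function $\Theta$ is nondecreasing in each variable. Indeed, let $\Pi'$ and $\sigma'$ be the product and the sum over the other variables. The partial derivative is $(1-\Pi'(1-\sigma'))/\sigma^2$, which is nonnegative because $\Pi'\le e^{\sigma'}$.

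For an integer $t\ge1$, let $z_p(t)$ be the sum of $p^{-v}$ over those $1\le v\le a_p$ with $\min\{h_p(v),p\}-1\ge t$. Put $\sigma_t=\sum_pz_p(t)$. Writing $x(d)=\#\{t\ge1:x(d)\ge t\}$ and using (2), we get
$$W\le\sum_{t\ge1}\Theta(\mathbf z(t))\,\sigma_t .$$
As in (3), $\sum_t\sigma_t\le R\le2\Delta$. If $n$ is squarefree, then $\sum_t\sigma_t=\Delta$.

Suppose $\sum_{p\mid n}1/(p-1)\le3/4$. Then $\sigma_t\le3/4$, so
$$\Theta(\mathbf z(t))\le\frac{e^{3/4}-7/4}{3/4}<\frac12 .$$

Suppose instead that $n$ is squarefree with $\omega(n)\le13$. Then $z_p(t)\le1/p$. The first $13$ primes satisfy
$$\prod_{p\le41}\Big(1+\frac1p\Big)<4.22,\qquad\sum_{p\le41}\frac1p>1.617.$$
By monotonicity, $\Theta(\mathbf z(t))<1$.

In both cases $W\le\Delta$. ∎

## 6. Proof of Theorem B

All assertions about $\mathsf k(C_n)$, including the description of the extremal sequences, follow from Lemma 3.1 and Theorem C. Since $\mathsf K\le\mathsf k+1$, Part 1 holds with $C=C_0+1$.

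It remains to prove $\mathsf K(C_n)\le\mathsf K^*(C_n)$ when $P^-(n)\ge P_0$. We use the known value $\mathsf K(C_{p^a})=1$ [Ge]. Let $U$ be a minimal zero-sum sequence over $C_n$.

*No term of $U$ has mixed order.* By minimality, $U$ lies in one Sylow subgroup. So $\mathsf k(U)\le1\le\mathsf K^*(C_n)$.

*At least two terms have mixed order.* Remove a term of the largest mixed order $d_1$. The remaining sequence is zero-sum free, and its largest mixed order $d_0$ satisfies $d_0\le d_1$. By Lemma 3.1 and Theorem C(2),
$$\mathsf k(U)\le\mathsf k^*(C_n)-\frac1{d_0}+\frac1{d_1}\le\mathsf k^*(C_n).$$

*Exactly one term $g$ has mixed order.* Write $d=\operatorname{ord}(g)=\prod_{p\mid n}p^{v_p}$, with $v_p\ge0$. Let $U_p$ consist of the terms of $U$ in the Sylow $p$-subgroup.

The sequence $U_p$ is zero-sum free, and appending the $p$-component of $g$ gives a minimal zero-sum sequence. Hence $\mathsf k(U_p)\le1-p^{-v_p}$, and so
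$$\mathsf k(U)\le\mathsf k^*(C_d)+\frac1d .$$
If $d=n$, this is the required bound. Otherwise choose $p$ with $v_p<a_p$. Since $d$ is mixed, $d\ge2p^{v_p}$. Therefore
$$\mathsf k^*(C_n)-\mathsf k^*(C_d)\ge p^{-v_p}-p^{-a_p}\ge\tfrac12p^{-v_p}\ge\frac1d ,$$
and $\mathsf k(U)\le\mathsf k^*(C_n)$. ∎

## References

- **[EK]** P. van Emde Boas and D. Kruyswijk, *A combinatorial problem on finite abelian groups III*, Report ZW-1969-008, Mathematisch Centrum, Amsterdam, 1969.
- **[Ge]** A. Geroldinger, *The cross number of finite abelian groups*, J. Number Theory 48 (1994), 219–223.
- **[GGWZ]** W. Gao, A. Geroldinger, G. Wang and X. Zeng, *A disproof of the van Emde Boas–Kruyswijk conjecture on the Davenport constant*, arXiv:2611.24775.
- **[Gi]** B. Girard, *A new upper bound for the cross number of finite Abelian groups*, Israel J. Math. 172 (2009), 253–278; arXiv:0712.0331.
- **[GS2]** A. Geroldinger and R. Schneider, *The cross number of finite abelian groups II*, European J. Combin. 15 (1994), 399–405.
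- **[GS3]** A. Geroldinger and R. Schneider, *The cross number of finite abelian groups III*, Discrete Math. 150 (1996), 123–130.
- **[He]** X. He, *Cross number invariants of finite abelian groups*, arXiv:1308.3896.
- **[Ki]** B. Kim, *The cross number of minimal zero-sum sequences in finite abelian groups*, arXiv:1410.6867.
- **[KZ]** U. Krause and C. Zahlten, *Arithmetic in Krull monoids and the cross number of divisor class groups*, Mitt. Math. Ges. Hamburg 12 (1991), 681–696.
- **[Li]** C. Liu, *Davenport constants with growing binary rank*, arXiv:2610.38447.
- **[Ol]** J. E. Olson, *A combinatorial problem on finite abelian groups I*, J. Number Theory 1 (1969), 8–10.
- **[RS]** J. B. Rosser and L. Schoenfeld, *Approximate formulas for some functions of prime numbers*, Illinois J. Math. 6 (1962), 64–94.
- **[Wa]** G. Wang, *Disproving conjectures on the Davenport and Narkiewicz constants*, arXiv:2609.29878.
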